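\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\def\co{\colon\thinspace}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\map}{{\rm map}}
\newcommand{\Tors}{{\rm Tors}\,}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Uni}{{\rm U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\tX}{\widetilde{X}}

\begin{document}
\title{An Atiyah--Segal theorem in deformation $K$-theory and stable
components of representation spaces of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
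\maketitle

\begin{abstract}
We express the deformation $K$-theory of a cubulated hyperbolic group,
in all degrees, in terms of its classifying space and algebraic
$K$-theory.  The formula holds rationally for all torsion-free groups of
this kind, and integrally after passing to a subgroup of finite index.
For these subgroups, general linear deformation $K$-theory with finite
coefficients is topological $K$-theory in every positive degree.  For
hyperbolic $3$-manifolds, we find that the stable components of the
representation spaces are governed by $K_3(\Qbar)$.
\end{abstract}

The Atiyah--Segal theorem recovers the $K$-theory of the classifying
space of a compact group from its representations.  Representations of
an infinite discrete group $\Gamma$ move in families, and these families
are recorded by Carlsson's deformation $K$-theory spectrum $\cK\Gamma$
\cite{carlsson}, which has a unitary and a general linear version.  In
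the unitary version, Lawson \cite{lawson} identified the cofiber of the
Bott map with the spectrum $R[\Gamma]$ built from the moduli spaces of
representations.  A family of representations also determines a vector
bundle, which gives the topological Atiyah--Segal map \cite{ramrasAS}
\[
\alpha\co \cK\Gamma \to ku^{B\Gamma}.
\]
A central problem in the subject is to say how far $\alpha$ is from being
an equivalence.

The published answers concern particular groups.  Lawson treated free
groups, abelian groups and products \cite{lawson,lawsonprod}.  Ramras
treated free products \cite{ramrasexc}, used Yang--Mills theory to
identify $\pi_m\cK\Gamma$ with $K^{-m}(B\Gamma)$ for surface groups and
$m>0$ \cite{ramrasYM,ramrasmoduli}, and proved periodicity for
crystallographic groups \cite{ramrascrys}.  On the other hand, rational
cohomology in degrees $m+2,m+4,\ldots$ obstructs surjectivity on $\pi_m$
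\cite{bairdramras}, and $\alpha$ behaves badly for the Heisenberg group
and for groups with property (T).  Ramras accordingly expects no uniform
description for all groups \cite{ramrasAS}.  The recent general
comparisons of Willett \cite{willett} and Bunke \cite{bunke} are about
approximate representations.

We give a uniform description, with no restriction on degree or
dimension, for torsion-free hyperbolic groups that act geometrically on
CAT(0) cube complexes.  These include the groups of closed hyperbolic
$3$-manifolds and of closed arithmetic hyperbolic manifolds of simplest
type \cite{bergeronwise}, and the torsion-free finitely presented
$C'(1/6)$ groups \cite{wise}.

Let $G_n$ be $\Uni(n)$ or $\GL_n(\mb C)$, and let $\bk_p$ be the
$K$-theory spectrum made from the \emph{discrete} groups of continuous
maps $\Delta^p\to G_n$.  In the general linear case this is the algebraic
$K$-theory of the ring $C(\Delta^p)$.  In both cases $|\bk_\bullet|=ku$,
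and $\alpha$ factors through a map
\begin{equation}
\label{eq:main}
\cK\Gamma \longrightarrow
\bigl|\,\tau_{\geq 0}\bigl(\bk_\bullet^{B\Gamma}\bigr)\bigr|,
\end{equation}
where the connective cover is taken before the realization.  We prove
that (\ref{eq:main}) is a rational equivalence for all the groups above
(Theorem~\ref{thm:rational}).  It is an equivalence when $\Gamma$ has a
malnormal hierarchy (Theorem~\ref{thm:main}), a condition that holds for
all sufficiently deep subgroups of finite index.

Suppose that $\Gamma$ has such a hierarchy.  For general linear
deformation $K$-theory we deduce that
\[
\pi_m(\cK\Gamma;\mb Z/n)\cong K^{-m}(B\Gamma;\mb Z/n)
\qquad\text{for all } m\geq 1,
\]
so that with finite coefficients the obstruction of \cite{bairdramras}
disappears.  If $\Gamma$ is the group of a closed oriented hyperbolic
$3$-manifold $M$, we find that
\[
\pi_0\cK\Gamma\cong \mb Z\oplus\Tors H^2(M;\mb Z)\oplus K_3(\Qbar).
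\]
In particular, two representations into $\SL_n(\Qbar)$ can be joined by a
path of complex representations, after adding a common summand, exactly
when all their Galois conjugates have the same complex Chern--Simons
invariants.  That every class in $K_3(\Qbar)$ occurs can also be deduced
from the virtual domination theorem of Liu and Sun \cite{liusun}; the new
point is that there are no other invariants.  In dimension two, we extend
Ramras's calculation of $\cK\Gamma$ and $R[\Gamma]$ from surface groups
to all groups in our class.

The proof has a geometric part and a formal part.  In
section~\ref{sec:extension} we extend homomorphisms from a malnormal
subgroup to a subgroup of finite index, with control on the other
conjugates.  This refines the retractions of Scott, Haglund and Wise
\cite{scott,haglund,special}.  In section~\ref{sec:linear} we use it to
show that the $K$-theory of representations satisfies excision once
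certain cross effects are killed.  The use of cofinality and bar
constructions there is modeled on Grayson's work on automorphisms
\cite{grayson}.  Finally, the rotation homotopy used by Lawson for
simultaneous similarity \cite{lawson} shows that deformation already
kills these cross effects.

\section{Definitions}
\label{sec:definitions}

Limits and colimits of spectra and of groupoids are taken in the homotopy
invariant sense.  We identify a group with its one-object groupoid, and a
groupoid with its classifying space.  For a spectrum $Z$, we write $Z^X$
for the function spectrum $F(\Sigma^\infty X_+,Z)$.

Let $K(\cA)$ be the connective $K$-theory spectrum of a symmetric
monoidal groupoid $\cA$.  On $E_\infty$-spaces $K$ is left adjoint to
$\Omega^\infty$ \cite{ggn}, so it commutes with geometric realization.  A
full symmetric monoidal subgroupoid $\cI\subset\cA$ is \emph{cofinal} if
every object is a summand of an object of $\cI$.  In that case the group
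completion theorem shows that $K(\cI)\to K(\cA)$ is injective on $\pi_0$
and bijective on higher homotopy groups.

Let $\mb PY=\coprod_n Y^n_{h\Sigma_n}$ be the free symmetric monoidal
groupoid on $Y$.  Define $\cS$ to be the full subcategory of symmetric
monoidal groupoids spanned by the $\mb PY$, where $Y$ has finitely many
components and finitely generated automorphism groups.  We denote this
object of $\cS$ simply by $Y$.  A morphism from $X$ to $Y$ is then a
finite covering $X'\to X$ together with a functor $X'\to Y$.

A \emph{Mackey functor} is a functor from $\cS^{op}$ to spectra taking
finite disjoint unions to products (compare \cite{barwick}).  Limits and
colimits of Mackey functors are computed objectwise.  The main example is
the $K$-theory of representations in $\cA$,
\[
F_\cA(X)=K(\cA^X),
\]
where $\cA^X$ is the groupoid of functors $X\to\cA$ and transfers are
given by induction.  Another is
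$X\mapsto K(\cA)^X=F(K(\mb PX),K(\cA))$.  Applying $K$ to functors gives
the \emph{coassembly map} of Mackey functors
\[
F_\cA(X)\to K(\cA)^X .
\]
Put $h_Y=F_{\mb PY}$.  Since $\cS$ is semiadditive, the Yoneda lemma and
the adjunction above identify the mapping spectrum $\map(h_Y,F)$ with
$F(Y)$.  Thus the $h_Y$ are compact generators.  The group
$\pi_0h_Y(X)$ is free abelian on the isomorphism classes of pairs
$(X'\to X,\ X'\to Y)$ with $X'$ connected.

Let $\cA_p$ be the groupoid $\coprod_n C(\Delta^p,G_n)$ under block sum,
and let $\bk_p=K(\cA_p)$.  The realization of $\cA_\bullet^\Gamma$ is
$\coprod_n\Hom(\Gamma,G_n)_{hG_n}$, and therefore
\[
\cK\Gamma\simeq |F_{\cA_\bullet}(\Gamma)|.
\]
In particular, $\pi_0\cK\Gamma$ is the Grothendieck group of the
components of the spaces $\Hom(\Gamma,G_n)$.  The levelwise coassembly
maps define (\ref{eq:main}).  When $B\Gamma$ is finite, composing with
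the map to $|\bk_\bullet^{B\Gamma}|=ku^{B\Gamma}$ gives the $ku$-module
map $\alpha$.

From now on, a \emph{cubulated hyperbolic group} is a torsion-free
word-hyperbolic group acting properly and cocompactly on a CAT(0) cube
complex $\tX$.  We use the following facts about such a group $\Gamma$.
\begin{enumerate}
\item[(a)] The complex $\tX/\Gamma$ has a finite regular cover that is
special \cite{agol}, and in fact C-special in the sense of
\cite[\S\S3--4]{special}.
\item[(b)] If $C\leq\Gamma$ is quasiconvex, every bounded subset of $\tX$
lies in a convex subcomplex on which $C$ acts cocompactly
\cite{haglund,sageevwise}.
\item[(c)] Quasiconvex subgroups are separable \cite{agol,special}.
Hence any finite product of cosets of quasiconvex subgroups is closed in
the profinite topology \cite{minasyan}.
\item[(d)] The group $\Gamma$ is good in the sense of Serre \cite{mz}, so
its profinite completion $\widehat\Gamma$ is torsion-free.
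\end{enumerate}

Subgroups $C_1,\ldots,C_m$ form a \emph{malnormal family} if
$C_i\cap\gamma C_j\gamma^{-1}=1$ unless $i=j$ and $\gamma\in C_i$.  A
\emph{malnormal splitting} of $\Gamma$ is a finite graph of groups
decomposition with quasiconvex edge groups, such that no nontrivial
element fixes two edges of the Bass--Serre tree.  The vertex groups are
then quasiconvex, and the edge groups incident to a vertex form a
malnormal family in its group.  The trivial group has a \emph{malnormal
hierarchy} of length $0$.  A group has one of length $\leq\ell$ if it has
a malnormal splitting whose vertex groups have hierarchies of length
$\leq\ell-1$.  This property passes to quasiconvex subgroups, by letting
them act on the same tree.  It therefore passes to edge groups and to
subgroups of finite index.

Every cubulated hyperbolic group has a normal subgroup of finite index
with a malnormal hierarchy (see \cite{combination}).  Indeed, a separable
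quasiconvex subgroup is malnormal in some subgroup of finite index
containing it \cite{hruskawise}.  So $\tX/\Gamma$ has a finite regular
cover whose hyperplanes are embedded, two-sided and malnormal, and we can
cut along these one at a time.

Finally, a \emph{split amalgam} is a group $Q=Q_1*_{Q_0}Q_2$, where $Q_1$
and $Q_2$ are finitely generated and each retracts onto $Q_0$.

\section{Extensions from malnormal subgroups}
\label{sec:extension}

We begin with the retraction of \cite{scott,haglund}.  Let $W$ be the
right-angled Coxeter group with one generator for each hyperplane of a
regular C-special cover of $\tX/\Gamma$, two generators commuting when
the hyperplanes cross.  Let $\Sigma$ be its Davis cube complex, with
vertex set $W$.  Reading labels along edge paths embeds $\tX$ in $\Sigma$
as a convex subcomplex \cite[\S4]{special}.  The deck group permutes the
generators, so this embedding is equivariant for an inclusion of $\Gamma$
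in a finite extension of $W$ acting on $\Sigma$.

Suppose $C\leq\Gamma$ acts cocompactly on a convex subcomplex
$P\subset\tX$.  Let $S$ be the set of hyperplanes of $\Sigma$ dual to an
edge with exactly one end in $P$, and identify these with their
reflections.  They are the Coxeter generators of a subgroup $W_S$, and
each $W_S$-orbit of vertices meets $P$ exactly once \cite{haglund}.
Every edge either lies in a translate $wP$, with $w\in W_S$, or joins
$wP$ to $wsP$ for some $s\in S$.  Collapsing the edges of the second kind
and translating to $P$ defines a cubical retraction
\[
r\co\Sigma\to P
\]
which is $W_S$-invariant and $C$-equivariant.  The group $W_S\rtimes C$
acts cocompactly on $\Sigma$.  Hence
$\Gamma_0=\Gamma\cap(W_S\rtimes C)$ has finite index in $\Gamma$ and
retracts onto $C$.  We say that $C$ is a \emph{virtual retract}; by (b),
this applies to every quasiconvex subgroup.

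For $I\subset S$, let $\Sigma_I$ be the full subcomplex on the vertices
of $W_IP$.  It is convex, because a geodesic edge path determines a
minimal gallery of translates of $P$, and $W_I$ is convex in $W_S$.  Let
$P_s$ be the intersection of $P$ with the carrier of $s$.  A closed cube
that meets $\Sigma_I$ without lying in it contains an edge from $wP$ to
$wsP$ with $s\notin I$.  Therefore
\begin{equation}
\label{eq:frontier}
\text{$r$ maps any such cube into $P_s$ for some $s\notin I$.}
\end{equation}

\begin{prop}
\label{prop:extend}
Let $C_1,\ldots,C_m$ be a malnormal family of quasiconvex subgroups of a
cubulated hyperbolic group $\Gamma$.  Let $C\leq C_1$ have finite index,
and let $f\co C\to Q=Q_1*_{Q_0}Q_2$ be a homomorphism to a split amalgam.
Then there are a subgroup $\Gamma'\leq\Gamma$ of finite index with
$\Gamma'\cap C_1=C$, and an extension $f'\co\Gamma'\to Q$ of $f$, such
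that
\[
f'(\Gamma'\cap\gamma C_i\gamma^{-1})
\text{ is conjugate into $Q_1$ or into $Q_2$}
\]
whenever $i\neq1$ or $\gamma\notin\Gamma'C_1$.
\end{prop}

\begin{proof}
We may assume that the $C_i$ are nontrivial.  By (b), they are
represented by local isometries of compact cube complexes
$B_i\to\tX/\Gamma$.  Replacing $\tX/\Gamma$ by the mapping cylinder of
$\coprod B_i\to\tX/\Gamma$, which is again nonpositively curved, we may
assume that the $B_i$ are embedded and disjoint.  Call the components of
their preimages in $\tX$ \emph{lifts}, and let $L_0$ be the lift
stabilized by $C_1$.

Let $Y$ be the double mapping cylinder of
$BQ_1\leftarrow BQ_0\to BQ_2$.  It is a classifying space for $Q$, with a
height function $t\co Y\to[0,1]$ vanishing on $BQ_1$.  Since the amalgam
is split, there are retractions
\[
\kappa_1\co t^{-1}[0,\tfrac13]\to t^{-1}(\tfrac13),\qquad
\kappa_2\co t^{-1}[\tfrac23,1]\to t^{-1}(\tfrac23).
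\]

\emph{A height function at infinity.}  The group $C$ acts freely,
properly and cocompactly on $\Omega=(\tX\cup\partial\tX)\setminus\Lambda
C$, where $\Lambda C$ is the limit set \cite{swenson}.  The limit sets of
two quasiconvex subgroups meet in the limit set of their intersection.
By malnormality, the closures of the lifts in the compact metrizable
space $\tX\cup\partial\tX$ are therefore disjoint.  Their diameters tend
to zero, since the lifts are convex and form a locally finite family.

Collapsing the closure of each lift other than $L_0$ to a point is thus
an upper semicontinuous decomposition.  It gives a proper map from
$\Omega$ to a locally compact Hausdorff space, on which $C$ again acts
freely, properly and cocompactly.  Classifying this action and applying
$f$, we obtain an $f$-equivariant map
\[
\pi\co\Omega\to\widetilde Y
\]
that is constant on every lift other than $L_0$.  Let $\theta=t\circ\pi$.
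This is a continuous $C$-invariant function on $\Omega$.

There is an $R$ such that $\theta$ varies by less than $\frac16$ on every
convex subcomplex of $\tX$ at distance at least $R$ from $L_0$.
Otherwise, take a sequence of counterexamples whose distance from $L_0$
tends to infinity, and translate them by $C$ to meet a fixed compact
subset of $\Omega$.  Their diameters in $\tX\cup\partial\tX$ tend to
zero, so a subsequence converges to a point of $\Omega$.  This
contradicts continuity.

\emph{Two separated regions.}  Choose a convex subcomplex $P\subset\tX$,
cocompact for $C_1$, containing the $(R+1)$-neighborhood of $L_0$.  Form
$S$, $r$ and $\Gamma_0$ for $P$ and $C$.  No nontrivial element of $W_S$
preserves $P$, so $\Gamma_0\cap C_1=C$.  The map
$\phi=\pi\circ r\co\tX\to\widetilde Y$ is equivariant for
$\Gamma_0\to C\to Q$.  Put
\[
N_1=\{x\in P\mid\theta(x)\leq\tfrac13\},\qquad
N_2=\{x\in P\mid\theta(x)\geq\tfrac23\}.
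\]
For $j=1,2$, let $I_j$ be the set of $s\in S$ for which $P_s$ meets
$N_j$, and define
\[
D_j=\tX\cap\Sigma_{I_j}\cap r^{-1}(N_j),\qquad
H_j=\Gamma\cap(W_{I_j}\rtimes C).
\]
By (\ref{eq:frontier}), $D_j$ is open and closed in
$\tX\cap r^{-1}(N_j)$.  It contains $N_j$ and is invariant under $H_j$.
The groups $\Gamma$ and $W_{I_j}\rtimes C$ act cocompactly on $\tX$ and
$\Sigma_{I_j}$, and both lie in one group acting properly on $\Sigma$.
Hence $H_j$ acts cocompactly on the convex subcomplex
$\tX\cap\Sigma_{I_j}$, and so it is quasiconvex.

We claim that $\theta<\frac12$ on $D_1$.  This is clear on
$D_1\cap P=N_1$.  A point $x\in D_1\setminus P$ lies in a cube of
$\tX\cap\Sigma_{I_1}$ with a vertex $y\notin P$.  The first edge of a
shortest path from $P$ to $y$ lies in $\tX\cap\Sigma_{I_1}$, so it is
dual to some $s\in I_1$, and $s$ separates $y$ from $P$.  Consider the
union, inside $\tX$, of the carrier of $s$ and the half-space containing
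$y$.  This is a convex subcomplex at distance at least $R$ from $L_0$.
It contains both $x$ and $P_s$, and $P_s$ meets $N_1$.  Thus
$\theta(x)<\frac13+\frac16$, as claimed.  Similarly $\theta>\frac12$ on
$D_2$.  Since $\theta$ is constant on the other lifts,
\begin{equation}
\label{eq:separate}
\text{no lift other than $L_0$ meets both $D_1$ and $D_2$.}
\end{equation}

\emph{A finite cover.}  The lifts meeting $D_j$ fall into finitely many
$H_j$-orbits.  Let $L_1,\ldots,L_k$ represent the $H_1$-orbits of lifts
meeting $D_1$, omitting the orbit of $L_0$.  The set
\[
Z=\{\gamma\in\Gamma\mid\gamma L_a\text{ meets }D_2
\text{ for some }1\leq a\leq k\}
\]
is a finite union of double cosets $H_2\,\gamma\,{\rm Stab}(L_a)$.  It is
disjoint from $H_1$ by (\ref{eq:separate}).  By (c), the set $H_1Z$ is
profinitely closed, and it does not contain $1$.  Choose a normal
subgroup $N$ of finite index in $\Gamma$, contained in $\Gamma_0$ and
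disjoint from $H_1Z$.  Then $\Gamma'=H_1N$ is disjoint from $Z$, and
$C\leq\Gamma'\leq\Gamma_0$.

Let $X'=\tX/\Gamma'$, and let $\bar D_j$ be the image of $D_j$.  If a
lift $L\notin\Gamma'L_0$ had image meeting both $\bar D_1$ and
$\bar D_2$, we could translate it by $\Gamma'$ to some $L_a$.  A further
$\Gamma'$-translate would meet $D_2$, contrary to
$\Gamma'\cap Z=\emptyset$.

The map $\phi$ descends to $X'\to Y$.  The set $\bar D_1$ is open and
closed in the preimage of $t^{-1}[0,\frac13]$, and $\bar D_2$ is open and
closed in the preimage of $t^{-1}[\frac23,1]$.  Replace $\phi$ by
$\kappa_1\phi$ on the complement of $\bar D_1$ in the first preimage, and
by $\kappa_2\phi$ on the complement of $\bar D_2$ in the second.  The
result is a continuous map $\psi\co X'\to Y$.

On $L_0/C$ we have $\psi=\phi$, because $L_0\subset P$ and
$N_j\subset D_j$.  So $\psi$ induces an extension $f'$ of $f$.  The image
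of any lift outside $\Gamma'L_0$ misses $\bar D_1$ or $\bar D_2$.  It is
therefore sent by $\psi$ into $t^{-1}[\frac13,1]\simeq BQ_2$ or into
$t^{-1}[0,\frac23]\simeq BQ_1$.
\end{proof}

\section{Linearization and excision}
\label{sec:linear}

Call a Mackey functor $F$ \emph{linear} if
\[
F(Q)\to F(Q_1)\times_{F(Q_0)}F(Q_2)
\]
is an equivalence for every split amalgam $Q$.  For example, $K(\cA)^X$
is linear in $X$, because $BQ$ is the homotopy pushout of the $BQ_j$.

For a split amalgam $Q$, let $\cE_Q$ be the cofiber of
$h_{Q_1}\amalg_{h_{Q_0}}h_{Q_2}\to h_Q$.  The retractions of $Q$ onto
$Q_1$ and $Q_2$ split this map, so $\cE_Q$ is a retract of $h_Q$.  The
Barratt--Priddy--Quillen theorem gives $h_Y(*)=\Sigma^\infty Y_+$, so
$\cE_Q(*)=0$.  A Mackey functor $F$ is linear exactly when
$\map(\cE_Q,F)=0$ for all $Q$.

\begin{cor}
\label{cor:onto}
If $C_1,\ldots,C_m$ is a malnormal family of quasiconvex subgroups of a
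cubulated hyperbolic group $\Gamma$, then
$\pi_0\cE_Q(\Gamma)\to\bigoplus_i\pi_0\cE_Q(C_i)$ is surjective.
\end{cor}

\begin{proof}
The group $\pi_0\cE_Q(C_1)$ is generated by pairs $(C,f)$ as in
Proposition~\ref{prop:extend}, and a pair is zero when the image of $f$
is conjugate into $Q_1$ or $Q_2$.  By the double coset formula,
$(\Gamma',f')$ restricts to $((C,f),0,\ldots,0)$.  The same applies to
each $C_i$.
\end{proof}

We kill the $\cE_Q$ by a finite localization, as in \cite{miller}.
Define
\[
TF={\rm cofib}\Bigl(\bigoplus_Q\cE_Q\wedge\map(\cE_Q,F)\to F\Bigr),
\qquad LF={\rm colim}_n\,T^nF .
\]
The map $\map(\cE_Q,F)\to\map(\cE_Q,TF)$ is null, so $LF$ is linear.  The
functor $L$ preserves colimits, and $F\simeq LF$ if $F$ is linear.  The
fiber of $F\to LF$ lies in the localizing subcategory generated by the
$\cE_Q$; in particular $LF(*)=F(*)$.  Since $\map(\cE_Q,F)$ is a retract
of $F(Q)$, if $F$ takes connective values then so does $LF$, and
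$\pi_0F\to\pi_0LF$ is surjective.

Now let $\Gamma$ be the fundamental group of a finite graph of groups.
Write $V$ and $E$ for the disjoint unions of the vertex groups and of the
edge groups.  Then $\Gamma$ is the pushout of
$V\leftarrow E\amalg E\to E$.  Let $p,q\co E\to V$ be the two incidence
maps, and put
\[
M(F)=F(V)\times_{F(E\amalg E)}F(E)
={\rm fib}\bigl(p^*-q^*\co F(V)\to F(E)\bigr).
\]

\begin{prop}
\label{prop:excision}
Suppose that the vertex and edge groups are virtual retracts of $\Gamma$.
Then there are a colimit-preserving functor $M'$ from Mackey functors to
spectra, and a natural factorization
\[
F(\Gamma)\to M'(F)\to M(F),
\]
with the following properties.
\begin{enumerate}
\item If $F=F_\cA$, the second map is a connective cover.
\item If $F$ is linear, the first map is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma_n$ be the pushout of $n+1$ copies of $\Gamma$ under $V$, and
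let $E_n$ be the pushout of $n+1$ copies of $E$ under $E\amalg E$.  These
are coaugmented cosimplicial groupoids, with a map
$E_\bullet\to\Gamma_\bullet$.  Define
\[
M'(F)=|F(\Gamma_\bullet)|\times_{|F(E_\bullet)|}F(E).
\]
The inclusions of the $0$-simplices and the augmentations give the
factorization.

Suppose $F=F_\cA$.  The simplicial groupoid $\cA^{\Gamma_\bullet}$ is the
\v Cech nerve of $\cA^\Gamma\to\cA^V$.  Its realization is the essential
image $\cI$ of this functor, which consists of the objects $b$ with
$p^*b\cong q^*b$.  Thus $|F(\Gamma_\bullet)|=K(\cI)$.

A representation of a virtual retract is a summand of the restriction of
a representation of $\Gamma$: pull it back along the retraction and
induce.  So $\cI$ is cofinal in $\cA^V$, and every object of $\cA^E$ is a
summand of the restriction of an object of $\cA^\Gamma$.  It follows that
$K(\cI)\to F(V)$ is injective on $\pi_0$ and bijective on higher homotopy
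groups.

Its image on $\pi_0$ is the kernel of $p^*-q^*$.  To see this, write an
element of the kernel as $[b]-[b']$ with $b'\in\cI$.  Then
$p^*b\oplus c\cong q^*b\oplus c$ for some $c$, which we can enlarge to
the restriction of some $x\in\cA^\Gamma$.  Now $b\oplus x|_V$ lies in
$\cI$, so $[b]$ is in the image.

In the same way, $|F(E_\bullet)|\to F(E)\times F(E)$ is bijective on
higher homotopy groups, and on $\pi_0$ it is the inclusion of the
diagonal.  Hence $M'(F)$ is connective.  The cofiber of $M'(F)\to M(F)$
is the fiber of the map of Eilenberg--MacLane spectra induced by the
inclusion ${\rm im}(p^*-q^*)\subset\pi_0F(E)$.  This is concentrated in
degree $-1$, which proves (1).

Next suppose that $F$ is linear.  The group $\Gamma_n$ is a split amalgam
of $\Gamma_{n-1}$ and $\Gamma_1$ over $\Gamma$, with retractions given by
codegeneracies.  So $F(\Gamma_\bullet)$ satisfies the Segal condition, as
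does $F(E_\bullet)$, one component at a time.  A simplicial spectrum
$Z_\bullet$ satisfying this condition is degenerate above degree one, and
the fiber of $Z_0\to|Z_\bullet|$ is naturally the fiber of a face map
$Z_1\to Z_0$.  Since $\Gamma_1=\Gamma\amalg_EE_1$ and
$E_1=E\times S^1$, the fiber of $F(\Gamma)\to M'(F)$ is the total fiber
of the square
\[
\begin{array}{ccc}
F(\Gamma\amalg_E(E\times S^1))&\longrightarrow&F(\Gamma)\\
\downarrow&&\downarrow\\
F(E\times S^1)&\longrightarrow&F(E).
\end{array}
\]

This square depends only on $E\to\Gamma$, and not on $V$.  We may
therefore prove (2) using the other presentation of $\Gamma$ with the
same edges, in which $V=\Gamma\amalg E$.  For that presentation
$M(F)=F(\Gamma)$, so (1) shows that $F(\Gamma)\to M'(F)$ is an
equivalence for $F=h_Y$.  Both sides preserve colimits and the $h_Y$
generate, so it is an equivalence for every Mackey functor.
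\end{proof}

\begin{thm}
\label{thm:linear}
Let $\Gamma$ be a cubulated hyperbolic group with a malnormal hierarchy,
and let $\cA$ be any symmetric monoidal groupoid.  Then coassembly
induces an equivalence
\[
LF_\cA(\Gamma)\to\tau_{\geq0}\bigl(K(\cA)^{B\Gamma}\bigr).
\]
In particular, every element of $\pi_0(K(\cA)^{B\Gamma})$ is a difference
of two representations of $\Gamma$ in $\cA$.
\end{thm}

\begin{proof}
The coassembly map factors through $LF_\cA$ because its target is linear.
We use induction on the length of the hierarchy.  For the trivial group,
$LF_\cA(*)=K(\cA)$.  Otherwise, apply Proposition~\ref{prop:excision} to
the first splitting, and let $N(F)$ be the cofiber of $M'(F)\to M(F)$.

As $\cE_Q$ is a retract of $h_Q=F_{\mb PQ}$, the map
$M'(\cE_Q)\to M(\cE_Q)$ is a connective cover.
Corollary~\ref{cor:onto}, applied at each vertex, shows that
$\pi_0\cE_Q(V)\to\pi_0\cE_Q(E\amalg E)$ is surjective.  So $M(\cE_Q)$ is
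already connective, and $N(\cE_Q)=0$.  Since $N$ preserves colimits, we
conclude that $N(F_\cA)\simeq N(LF_\cA)$.

The spectrum $N(F_\cA)$ is concentrated in degree $-1$, and
$M'(LF_\cA)\simeq LF_\cA(\Gamma)$ is connective.  Therefore
\[
LF_\cA(\Gamma)\simeq
\tau_{\geq0}\,{\rm fib}\bigl(LF_\cA(V)\to LF_\cA(E)\bigr).
\]
The vertex and edge groups have shorter hierarchies.  By induction, the
right side is the connective cover of the fiber of
$K(\cA)^V\to K(\cA)^E$, and this fiber is $K(\cA)^{B\Gamma}$.  The last
assertion holds because $\pi_0F_\cA\to\pi_0LF_\cA$ is surjective.
\end{proof}

\section{Deformation $K$-theory of hyperbolic groups}

In this section $\cK$ is either the unitary or the general linear theory.

\begin{prop}
\label{prop:rotation}
The Mackey functor $\cK$ is linear.
\end{prop}

\begin{proof}
Let $Q$ be a split amalgam, and let $e_j\co Q\to Q$ be the retraction
onto $Q_j$ for $j=0,1,2$.  Given a representation $\rho$ of $Q$ on
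$\mb C^n$, let $R_t$ be rotation through the angle $t$ in the second
factor of $\mb C^n\otimes\mb C^2$.  Define $\rho_t$ to be
\[
\rho\oplus\rho e_0\ \text{ on }Q_1,\qquad
R_t(\rho\oplus\rho e_0)R_t^{-1}\ \text{ on }Q_2 .
\]
Both formulas give $\rho\oplus\rho$ on $Q_0$.  At $t=0$ we obtain
$\rho\oplus\rho e_0$, and at $t=\pi/2$ we obtain
$\rho e_1\oplus\rho e_2$.

Sending an isomorphism $g$ to $g\otimes1$ makes $\rho\mapsto\rho_t$ a
continuous family of symmetric monoidal functors.  Hence
$1+e_0^*=e_1^*+e_2^*$ on $\pi_*\cK Q$.  An element that restricts to zero
on $Q_1$ and $Q_2$ is therefore zero.  These elements form the homotopy
groups of the summand $\map(\cE_Q,\cK)$ of $\cK Q$.
\end{proof}

\begin{thm}
\label{thm:main}
If $\Gamma$ is a cubulated hyperbolic group with a malnormal hierarchy,
then the map
$\cK\Gamma\to|\tau_{\geq0}(\bk_\bullet^{B\Gamma})|$ is an equivalence.
Thus there is a cofiber sequence
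\[
\cK\Gamma\xrightarrow{\ \alpha\ }ku^{B\Gamma}\longrightarrow
\bigl|\,\tau_{<0}\bigl(\bk_\bullet^{B\Gamma}\bigr)\bigr| .
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:rotation}, and because $L$ preserves colimits,
\[
\cK\simeq L\cK= L|F_{\cA_\bullet}|\simeq|LF_{\cA_\bullet}| .
\]
Evaluate at $\Gamma$ and apply Theorem~\ref{thm:linear} in each
simplicial degree.
\end{proof}

To remove the hierarchy assumption rationally, we need to understand
representations with finite image.

\begin{prop}
\label{prop:finite}
Let $\Gamma$ be a cubulated hyperbolic group.  The class of an
$n$-dimensional unitary representation with finite image is equal to $n$
in $\pi_0\cK\Gamma\otimes\mb Q$.
\end{prop}

\begin{proof}
Say that $x\in\widehat\Gamma$ is \emph{detected} if there are a subgroup
$U\leq\Gamma$ of finite index with $x\in\widehat U$, and a homomorphism
$a\co U\to\mb Z$ with $a(x)\neq0$ in $\widehat{\mb Z}$.  This condition
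is invariant under conjugation.  We first show that every $x\neq1$ is
detected.

Suppose that $\Gamma$ has a malnormal hierarchy and that $x$ generates a
pro-$p$ group.  We use induction on the length of the hierarchy.  If $x$
is conjugate into the closure of a vertex group, it is detected by the
inductive hypothesis and a virtual retraction.  If not, compactness gives
a finite quotient in which $x$ is not conjugate into the image of any
vertex group.  Let $U$ be the preimage of the cyclic $p$-group generated
by $x$ in this quotient.  The resulting surjection $U\to\mb Z/p$ kills
all stabilizers of vertices of the Bass--Serre tree.  So it factors
through a free group and lifts to $\mb Z$, and the lift detects $x$.

In general, (d) shows that the closure of $\langle x\rangle$ contains a
nontrivial pro-$p$ element $y$ lying in the completion of a finite index
subgroup with a hierarchy.  Let $(U_0,a_0)$ detect $y$.  Choose
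$N\leq U_0$ normal of finite index in $\Gamma$, and let $m$ be the order
of $x$ in $\Gamma/N$.  Then $a_0(x^m)\neq0$, since $a_0(y^m)\neq0$ and
$y^m$ lies in the closure of $\langle x^m\rangle$.  Let $U$ be the
preimage of the subgroup of $\Gamma/N$ generated by $x$.  The transfer of
$a_0$ from $N$ to $U$ takes the value $a_0(x^m)$ on $x$, so $x$ is
detected.

Characters identify the complexified ring of finite image representations
with the locally constant class functions on $\widehat\Gamma$.  Let $J$
be the kernel of the ring map from these functions to
$\pi_0\cK\Gamma\otimes\mb C$.  Suppose $(U,a)$ detects $x$, and choose a
root of unity $\zeta$ with $\zeta^{a(x)}\neq1$.  The character $\zeta^a$
deforms to the trivial one, so $\Ind_U^\Gamma(1-\zeta^a)$ lies in $J$.
Its value at $x$ has positive real part.  Thus the elements of $J$ have
no common zero other than $1$.  By compactness, $J$ contains every
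locally constant class function vanishing at $1$.
\end{proof}

\begin{thm}
\label{thm:rational}
For every cubulated hyperbolic group $\Gamma$, the map
$\cK\Gamma\to|\tau_{\geq0}(\bk_\bullet^{B\Gamma})|$ is a rational
equivalence.
\end{thm}

\begin{proof}
Let $\Gamma'$ be a normal subgroup of finite index $n$ with a malnormal
hierarchy.  The map commutes with restriction to $\Gamma'$ and with
transfer.  On $\cK\Gamma$, restriction followed by transfer is
multiplication by the class of $\mb C[\Gamma/\Gamma']$, which is
rationally $n$ by Proposition~\ref{prop:finite}.  On the target it is
induced by a self-map of $\Sigma^\infty B\Gamma_+$ that is multiplication
by $n$ in homology.  Both composites are rational equivalences, so the
result follows from Theorem~\ref{thm:main} for $\Gamma'$.
\end{proof}

\section{Example computations}

Throughout this section $\Gamma$ is a cubulated hyperbolic group.

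\subsection{Groups of dimension two}

\begin{cor}
Suppose $\Gamma$ has cohomological dimension at most $2$ and has a
malnormal hierarchy.  In both versions of the theory,
$\alpha\co\pi_m\cK\Gamma\to K^{-m}(B\Gamma)$ is an isomorphism for
$m\geq1$.  For $m=0$ it is injective, with image
$\mb Z\oplus\Tors H^2(\Gamma;\mb Z)$.  The unitary deformation
representation ring satisfies
\[
\pi_mR[\Gamma]\cong
\begin{cases}
\mb Z\oplus\Tors H^2(\Gamma;\mb Z)&\text{if }m=0,\\
H^1(\Gamma;\mb Z)&\text{if }m=1,\\
H^2(\Gamma;\mb Z)/{\rm Tors}&\text{if }m=2,\\
0&\text{if }m>2.
\end{cases}
\]
Without the hierarchy, these statements hold rationally.
\end{cor}

\begin{proof}
We have $\pi_0\bk_p=\mb Z$, and the determinant identifies $\pi_1\bk_p$
with $C(\Delta^p,G_1)$.  For the latter, let $G$ be ${\rm SU}(n)$ or
$\SL_n(\mb C)$.  Its Lie algebra is perfect, so elements near $1$ can be
written continuously as products of commutators.  Hence the connected
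group $C(\Delta^p,G)$ is perfect.

The Atiyah--Hirzebruch spectral sequence now builds
$\tau_{<0}(\bk_p^{B\Gamma})$ from $H^1(\Gamma;\mb Z)$ in degree $-1$,
$H^2(\Gamma;\mb Z)$ in degree $-2$, and
$H^2(\Gamma;\mb Z)\otimes C(\Delta^p,G_1)$ in degree $-1$.  The first two
groups are constant in $p$.  As $C(\Delta^p,G_1)$ is divisible, the third
realizes to a torus with fundamental group
$H^2(\Gamma;\mb Z)/{\rm Tors}$.

So the cofiber of $\alpha$ has no homotopy in positive degrees, and its
$\pi_0$ is $H^2(\Gamma;\mb Z)/{\rm Tors}$.  The group
$K^0(B\Gamma)=\mb Z\oplus H^2(\Gamma;\mb Z)$ surjects onto this, because
$\cK\Gamma$ is connective.  The kernel has rank one and contains the
trivial representations and all torsion, which gives the statement about
$\alpha$.  The groups $\pi_mR[\Gamma]$ then follow from Bott periodicity
and the cofiber sequence $\Sigma^2\cK\Gamma\to\cK\Gamma\to R[\Gamma]$ of
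\cite{lawson}.  For the rational statement, use
Theorem~\ref{thm:rational}.
\end{proof}

\subsection{Finite coefficients}

For the remaining computations, $\cK$ is general linear deformation
$K$-theory.

\begin{cor}
\label{cor:finite}
If $\Gamma$ has a malnormal hierarchy, then for every $n\geq2$ the map
\[
\alpha\co\pi_m(\cK\Gamma;\mb Z/n)\to K^{-m}(B\Gamma;\mb Z/n)
\]
is an isomorphism for $m\geq1$, and is injective for $m=0$.
\end{cor}

\begin{proof}
With finite coefficients, the algebraic and topological $K$-theory of the
ring of continuous complex functions on a compact Hausdorff space agree
in positive degrees.  This is due to Suslin \cite{suslin} for a point,
and to Fischer \cite{fischer} and independently Prasolov in general.
Hence $\bk_0\to\bk_p$ is an equivalence mod $n$ for all $n$ and $p$, and
so is $\bk_0\to|\bk_\bullet|=ku$.

The map $\bk_0\to\bk_p$ is split by evaluation at a vertex, so $\bk_p$ is
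the sum of $\bk_0$ and a rational spectrum.  Therefore
$\tau_{<0}(\bk_0^{B\Gamma})\to\tau_{<0}(\bk_p^{B\Gamma})$ is also an
equivalence mod $n$.  By Theorem~\ref{thm:main}, the mod $n$ cofiber of
$\alpha$ is $\tau_{<0}(\bk_0^{B\Gamma})/n$, which has no homotopy in
positive degrees.  Finally, $ku^{-m}$ and $K^{-m}$ agree mod $n$ for
$m\geq0$.
\end{proof}

\begin{rmk}
Hyperbolicity cannot be dropped.  For $\mb Z^3$ the unitary and general
linear theories agree \cite{pettetsouto}, and the calculation in
\cite{lawson} gives $\pi_1(\cK\mb Z^3;\mb Z/n)=(\mb Z/n)^3$.  However,
$K^{-1}(B\mb Z^3;\mb Z/n)=(\mb Z/n)^4$.
\end{rmk}

\subsection{Components of representation spaces}

Every component of $\Hom(\Gamma,\GL_n(\mb C))$ contains a point defined
over $\Qbar$.  If two such points lie in one component, then so do their
images under any embedding $\sigma\co\Qbar\to\mb C$, since connectedness
of a variety over $\Qbar$ does not depend on the embedding.

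For $j\geq2$, the Cheeger--Chern--Simons class
$\hat c_j\in H^{2j-1}(\Gamma;\mb C/\mb Z)$ of a representation is
constant on components \cite{cheegersimons}.  Its imaginary part is
additive and is a nonzero multiple of the Borel class.  We also use
Borel's theorem \cite{borel}: the groups $K_{2j}(\Qbar)$ are torsion for
$j\geq1$, and for $j\geq2$ the Borel regulators of all the embeddings
$\sigma$ are jointly injective on $K_{2j-1}(\Qbar)\otimes\mb Q$.

\begin{cor}
\label{cor:components}
For every cubulated hyperbolic group $\Gamma$,
\[
\pi_0\cK\Gamma\otimes\mb Q\cong\mb Q\oplus\bigoplus_{j\geq2}
H^{2j-1}\bigl(\Gamma;K_{2j-1}(\Qbar)\otimes\mb Q\bigr).
\]
If $\Gamma$ is the fundamental group of a closed oriented hyperbolic
$3$-manifold $M$ and has a malnormal hierarchy, then
\[
\pi_0\cK\Gamma\cong\mb Z\oplus\Tors H^2(M;\mb Z)\oplus K_3(\Qbar).
\]
In that case, for $\rho,\rho'\co\Gamma\to\SL_n(\Qbar)$, the following are
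equivalent.
\begin{enumerate}
\item There is a representation $\tau$ such that $\rho\oplus\tau$ and
$\rho'\oplus\tau$ lie in the same component of a space
$\Hom(\Gamma,\GL_N(\mb C))$.
\item $\hat c_2(\sigma\rho)=\hat c_2(\sigma\rho')$ for every embedding
$\sigma\co\Qbar\to\mb C$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $A=\pi_0(K(\Qbar)^{B\Gamma})$.  Suppose first that $\Gamma$ has a
hierarchy.  By Theorem~\ref{thm:linear}, $A$ is generated by the classes
of representations over $\Qbar$.  The map $K(\Qbar)\to\bk_0$ and
Theorem~\ref{thm:main} give a homomorphism
\[
\lambda\co A\to\pi_0\cK\Gamma
\]
that sends such a class to the class of its component.  It is surjective
because every component has an algebraic point.  For general $\Gamma$ the
same statements hold rationally, by transfer and
Theorem~\ref{thm:rational}.

Borel's theorem gives
\[
A\otimes\mb Q=\mb Q\oplus H^1(\Gamma;\Qbar^\times\otimes\mb Q)\oplus
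\bigoplus_{j\geq2}H^{2j-1}(\Gamma;K_{2j-1}(\Qbar)\otimes\mb Q).
\]
The second summand is spanned by the classes $[\chi]-1$ of characters
that factor through $\mb Z$, and $\lambda$ kills these.  The rank and the
Borel classes of all the Galois conjugates factor through $\lambda$, and
they are jointly injective on the sum of the other terms.  This proves
the first formula.

Now let $B\Gamma=M$.  We have $K_2(\Qbar)=0$, and $K_3(\Qbar)$ is
divisible \cite[Chapter~VI]{weibel}.  The Atiyah--Hirzebruch spectral
sequence gives an exact sequence
\[
K_3(\Qbar)\xrightarrow{\ i\ }A\xrightarrow{({\rm rank},\,\det)}
\mb Z\oplus\Hom(\Gamma,\Qbar^\times)\to0,
\]
where $i$ is induced by a degree one map $M\to S^3$.  The class
$\hat c_2$ is defined on the plus construction, and hence on $A$.  Adding
$i(x)$ changes a map only on a $3$-cell, so
$\hat c_2(\sigma(y+i(x)))=\hat c_2(\sigma y)+\hat c_2(\sigma x)$.

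The maps $x\mapsto\hat c_2(\sigma x)$ are jointly injective on
$K_3(\Qbar)$.  Indeed, an element of their common kernel is torsion by
Borel's theorem.  By Suslin's theorem, an element killed by $n$ is the
Bockstein of a class in $\pi_4(BU;\mb Z/n)$, and $\hat c_2$ is computed
from $c_2$ of that class.  Since $c_2$ is an isomorphism on $\pi_4BU$,
the element is zero.

Suppose $\lambda i(x)=0$, and write $i(x)=[\rho]-[\rho']$.  Then
$\rho\oplus\tau$ and $\rho'\oplus\tau$ lie in one component for some
$\tau$, which we may take to be defined over $\Qbar$.  Their Galois
conjugates have the same $\hat c_2$, so $x=0$.  Thus $\lambda i$ is
injective.

The cokernel of $\lambda i$ is a quotient of
$\mb Z\oplus\Hom(\Gamma,\Qbar^\times)$ in which characters in the same
component are identified.  Conversely, the rank and the component of the
determinant are defined on this cokernel.  So it is
\[
\mb Z\oplus\pi_0\Hom(\Gamma,\mb C^\times)
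=\mb Z\oplus\Tors H^2(M;\mb Z),
\]
and the extension splits by divisibility.  Finally, if $\rho$ and $\rho'$
have the same rank and trivial determinant, then $[\rho]-[\rho']=i(x)$
for some $x$.  Conditions (1) and (2) are each equivalent to $x=0$.
\end{proof}

Three questions remain open.  We do not know whether
Theorem~\ref{thm:main} holds integrally for a cubulated hyperbolic group
with no malnormal hierarchy, such as the group of a non-Haken hyperbolic
$3$-manifold.  We also do not know the unitary analogue of
Corollary~\ref{cor:finite}.  Its proof would carry over if
$\bk_0\to\bk_p$ were an equivalence mod $n$ in the unitary case.

Lastly, in dimension three and above we have not made the higher integral
groups explicit.  Theorem~\ref{thm:main} expresses them through the
simplicial abelian groups $\pi_j\bk_\bullet$.  What remains is thus a
problem about the algebraic $K$-theory of continuous functions on
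simplices, in which the representations of $\Gamma$ no longer appear.

\end{document}
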